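# A largest size is consistent with dependent types and universes

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Sized type systems use a size ∞ to denote complete inductive and coinductive types. In Agda, where ∞ is combined with dependent types and bounded size quantification, the result is inconsistent, and this is usually attributed to the rule ∞ < ∞. We prove that the combination can be made sound without giving up this rule. We obtain strong normalization, canonicity and decidable checking of annotated terms for Martin-Löf type theory with a hierarchy of universes, first-class sizes, ∞ < ∞, and sized inductive and coinductive families subject to no positivity or finite-branching condition. The proof shows that every type is eventually constant in its sizes. We also show that the result fails for size-indexed families, for large indices, and for an impredicative universe with accessibility predicates.*

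## 1 Introduction

A proof assistant based on dependent types must check that recursive definitions terminate. Type-based criteria [12] do so by recording sizes in types. For instance, subtraction can be given the type $Nat^i\Rightarrow Nat^\infty\Rightarrow Nat^i$, which justifies the non-structural recursive call in

$$div~(S\,x)~y~\to~S\,(div~(minus~x~y)~y).$$

The type $Nat^i$ is the $i$-th approximation of the natural numbers, and $Nat^\infty$ is the complete type. It is thanks to $\infty$ that sized programs apply to ordinary data.

Blanqui [9] extended this method to rewriting in the Calculus of Constructions, with sizes implicitly quantified at the top level; see also [8, 16]. MiniAgda [1] and Agda go further. They have explicit size quantifiers, including bounded ones, and justify recursion by well-founded induction on sizes. They also have $\infty$, and Agda has $\infty<\infty$. But Agda's sized types are inconsistent [5].

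The known positive results each leave out part of this combination. Abel and Pientka [3] and Lepigre and Raffalli [14] treat non-dependent types. Abel, Vezzosi and Winterhalter [4] treat dependent types, universes and higher-rank size quantification, with sized natural numbers as the only recursive type. Chan [10] proves the consistency of a dependent theory with bounded quantifiers and without $\infty$. Nuyts, Vezzosi and Devriese [15] replace $\infty$ by parametric quantifiers and obtain finitely branching inductive types. Most recently, Laarakker, Otten and van den Berg [13] obtain infinitely branching ones in this way. Their theory has one universe and uses parametricity axioms, its fixpoints unfold only propositionally, and their metatheorem is consistency.

The difficulty is the following. In [9], $\infty$ is the first uncountable ordinal: there are countably many terms, so every inductive definition has converged by then. With universes, types are data, and types contain sizes. The stage at which an inductive definition converges may then depend on the sizes in its parameters, and $\infty$ may be one of them.

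In this paper, we define a type theory with cumulative universes, identity types, large elimination, subtyping, higher-rank and bounded size quantification, well-founded recursion on sizes, and sized inductive and coinductive families. It satisfies $\infty+1=\infty$ and $\infty<\infty$, and it has no axioms. We prove that it has subject reduction (Theorem 4), that it is strongly normalizing and consistent, that it has canonicity, and that checking annotated terms is decidable (Theorem 20). To our knowledge, even consistency was not known for such a theory.

The main step is a stabilization theorem (Theorem 17). In our model, every type of the $n$-th universe has a threshold below $\aleph_{n+1}$ above which it cannot distinguish sizes. We interpret $\infty$ by $\aleph_\omega$. The order on sizes is then not well-founded, but induction on sizes is valid for every property expressed by a type, since such a property has the same meaning at $\infty$ as at some smaller size.

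On the one hand, no positivity or continuity condition is needed. On the other hand, sizes do not form a type, and the theory is predicative, so it does not contain the calculus of [9]. These limitations have a reason. Theorem 5 derives contradictions from four natural extensions, including an impredicative one, and three of them use $\infty$ only in ways that any notion of complete type must allow.

We take bounded quantifiers and inflationary iteration from Abel [2], and from [3] the idea that strict size hypotheses should come from patterns and copatterns. Erased products are in the style of [7]. The model combines Girard's candidates [11] with Allen's interpretation of universes by partial equivalence relations [6]. We work in ZFC.

## 2 The calculus with a largest size

*Sizes* are given by
$$s::= i\mid\infty\mid s+1\mid s\sqcup s,$$
where $i$ is a size variable and $\sqcup$ is the maximum. Subexpressions without variables are always evaluated, using $\infty+1=\infty\sqcup\infty=\infty$. A *constraint* has the form $s\le s'$, and $s<s'$ abbreviates $s+1\le s'$.

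A *term* is a term variable, an introduction, or an elimination $E[p]$. The *introductions* are the *type formers*
$$U_n,\quad Bool,\quad Id(A,a,b),\quad \Sigma x{:}A.B,\quad \Pi^\epsilon x{:}D.B,$$
$$\exists j{<}s.C,\quad \forall j{<}s.C,\quad \mu^s(I,F,a),\quad \nu^s(I,F,a),$$
together with
$$\lambda x.t,\quad \bullet,\quad \mathsf{tt},\quad \mathsf{ff},\quad \mathsf{refl},\quad \langle a,b\rangle,\quad \mathsf{in}\,v,\quad \mathsf{box}(t,u),\quad \mathsf{fix}\,t.$$
The *frames* are
$$E::=[\,]\,u\mid \mathsf{out}\,[\,]\mid \mathsf{if}([\,],u,v)\mid \mathsf{J}([\,],u)\mid \mathsf{split}([\,],u)\mid \mathsf{match}([\,],t,u).$$

A *domain* $D$ is a term or the keyword $Size$, which is not a term. Abstractions, applications and products may concern terms or sizes. A product is *relevant* if $\epsilon=1$ and *erased* if $\epsilon=0$. We put $u^1=u$, $u^0=\bullet$ and $\lambda^1x.t=\lambda x.t$. We put $\lambda^0x.t=\lambda\_.t$, with a dummy term variable, and allow it only if $x$ is not free in $t$. We write $\Pi$ for $\Pi^1$, and $A\Rightarrow B$ for a non-dependent relevant product. Substitution is written $B\{x\mapsto u\}$, or $B\{u\}$ when the variables are clear.

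Reduction $\to$ is the closure under all contexts of the rules of Figure 1. They are left-linear and do not overlap, so $\to$ is confluent by the usual parallel reduction argument. We write $\equiv$ for conversion and $SN$ for the set of strongly normalizing terms.

**Figure 1: Reduction rules**
$$\begin{array}{rclrcl}
(\lambda x.t)\,u&\to&t\{x\mapsto u\}&\qquad \mathsf{split}(\langle a,b\rangle,u)&\to&u\,a\,b\\
\mathsf{if}(\mathsf{tt},u,v)&\to&u&\mathsf{match}(\mathsf{in}\,v,t,u)&\to&t\,u\,v\\
\mathsf{if}(\mathsf{ff},u,v)&\to&v&\mathsf{out}\,\mathsf{box}(t,u)&\to&t\,u\\
\mathsf{J}(\mathsf{refl},u)&\to&u&\mathsf{out}\,(\mathsf{fix}\,t)&\to&t\,(\mathsf{fix}\,t)
\end{array}$$

The types $\mu^s(I,F,a)$ and $\nu^s(I,F,a)$ are the $s$-th approximations, at the index $a:I$, of the inductive and coinductive families generated by $F$. We let $\mathsf Q$ range over $\exists,\forall$ and $\xi$ over $\mu,\nu$, with $\mathsf Q=\exists$ for $\xi=\mu$ and $\mathsf Q=\forall$ for $\xi=\nu$. Let $M^s=\lambda y.\xi^s(I,F,y)$. The *unfolding* relation $\rhd$ is defined by
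$$\mathsf Qj{<}s.C~\rhd~\mathsf Qj{<}s.C,\qquad\qquad \xi^s(I,F,a)~\rhd~\mathsf Qj{<}s.\,F\,M^j\,a\quad(j\text{ fresh}).$$

An *environment* $\Gamma$ is a sequence of declarations $x:D$ and of constraints. We write $\Gamma\models c$ if every assignment in $\mathbb N\cup\{\infty\}$ that satisfies the constraints of $\Gamma$ satisfies $c$. In particular, $\Gamma\models s<\infty$ for every $s$, including $\infty$.

Subtyping is defined inductively: $\Gamma\vdash A\le B$ if $A\equiv B$, or if $A$ and $B$ are convertible to the two types on one line of Figure 2 and the conditions of that line hold in $\Gamma$. Bound variables are chosen outside $\Gamma$, and $Size$ is comparable only with itself.

**Figure 2: Subtyping rules**

| Subtype | Supertype | Conditions |
|---|---|---|
| $U_m$ | $U_n$ | $m\le n$ |
| $\Pi^\epsilon x{:}D.C$ | $\Pi^\epsilon x{:}D'.C'$ | $D'\le D$, $C\le C'$ |
| $\Sigma x{:}A.C$ | $\Sigma x{:}A'.C'$ | $A\le A'$, $C\le C'$ |
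| $\exists j{<}s.C$ | $\exists j{<}s'.C'$ | $s\le s'$, $C\le C'$ |
| $\forall j{<}s.C$ | $\forall j{<}s'.C'$ | $s'\le s$, $C\le C'$ |
| $\mu^s(I,F,a)$ | $\mu^{s'}(I,F,a)$ | $s\le s'$ |
| $\nu^s(I,F,a)$ | $\nu^{s'}(I,F,a)$ | $s'\le s$ |

The typing rules are in Figure 3, where only the extensions of $\Gamma$ are shown. The judgement "$A$ type" means $A:U_n$ for some $n$. The judgement $s:Size$ means that the variables of $s$ are declared, and this is required of all sizes in a rule. An environment must be well formed: each declared domain is $Size$ or a type in the preceding environment, and constraints mention only preceding variables.

**Figure 3: Typing rules**

$$\text{(var)}~\frac{(x:A)\in\Gamma}{x:A}\qquad
\text{(sub)}~\frac{t:A\quad B\text{ type}\quad A\le B}{t:B}\qquad
U_n:U_{n+1}\qquad Bool:U_0\qquad \mathsf{tt},\mathsf{ff}:Bool$$

$$\frac{A:U_n\quad a:A\quad b:A}{Id(A,a,b):U_n}\qquad
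\frac{A:U_n\quad x:A\vdash B:U_n}{\Sigma x{:}A.B:U_n}\qquad
\frac{D:U_n\text{ or }D=Size\quad x:D\vdash B:U_n}{\Pi^\epsilon x{:}D.B:U_n}$$

$$\frac{j:Size\vdash C:U_n}{\mathsf Qj{<}s.C:U_n}\qquad
\text{(fam)}~\frac{I:U_n\quad F:(I\Rightarrow U_n)\Rightarrow I\Rightarrow U_n\quad a:I}{\xi^s(I,F,a):U_n}$$

$$\text{(abs)}~\frac{\Pi^\epsilon x{:}D.B\text{ type}\quad x:D\vdash t:B}{\lambda^\epsilon x.t:\Pi^\epsilon x{:}D.B}\qquad
\text{(app)}~\frac{t:\Pi^\epsilon x{:}D.B\quad u:D}{t\,u^\epsilon:B\{u\}}$$

$$\text{(if)}~\frac{y:Bool\vdash P\text{ type}\quad p:Bool\quad u:P\{\mathsf{tt}\}\quad v:P\{\mathsf{ff}\}}{\mathsf{if}(p,u,v):P\{p\}}\qquad
\text{(refl)}~\frac{a:A}{\mathsf{refl}:Id(A,a,a)}$$

$$\text{(J)}~\frac{a:A\quad b:A\quad x:A,\,y:Id(A,a,x)\vdash P\text{ type}\quad p:Id(A,a,b)\quad u:P\{a,\mathsf{refl}\}}{\mathsf J(p,u):P\{b,p\}}$$

$$\text{(pair)}~\frac{\Sigma x{:}A.B\text{ type}\quad a:A\quad b:B\{a\}}{\langle a,b\rangle:\Sigma x{:}A.B}$$

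$$\text{(split)}~\frac{y:\Sigma x{:}A.B\vdash P\text{ type}\quad p:\Sigma x{:}A.B\quad u:\Pi x{:}A.\Pi z{:}B.P\{\langle x,z\rangle\}}{\mathsf{split}(p,u):P\{p\}}$$

$$\text{(in)}~\frac{T\text{ type}\quad T\rhd\exists j{<}s.C\quad \Gamma\models s'<s\quad v:C\{s'\}}{\mathsf{in}\,v:T}\qquad
\text{(out)}~\frac{T\text{ type}\quad T\rhd\forall j{<}s.C\quad \Gamma\models s'<s\quad t:T}{\mathsf{out}\,t:C\{s'\}}$$

$$\text{(match)}~\frac{\begin{array}{c}i:Size,\,x:A\vdash T\text{ type}\qquad T\rhd\exists j{<}i.C\qquad i:Size,\,x:A,\,y:T\vdash P\text{ type}\\ i,j:Size,\,j<i\vdash t:\Pi x{:}A.\Pi z{:}C.P\{y\mapsto\mathsf{in}\,z\}\qquad u:A\{s\}\qquad p:T\{s,u\}\end{array}}{\mathsf{match}(p,t,u):P\{s,u,p\}}$$

$$\text{(box)}~\frac{i:Size,\,x:A\vdash T\text{ type}\quad T\rhd\forall j{<}i.C\quad i,j:Size,\,j<i\vdash t:\Pi x{:}A.C\quad u:A\{s\}}{\mathsf{box}(t,u):T\{s,u\}}$$

$$\text{(fix)}~\frac{j:Size\vdash A\text{ type}\qquad i:Size\vdash t:(\forall j{<}i.A)\Rightarrow A\{j\mapsto i\}}{\mathsf{fix}\,t:\forall j{<}s.A}$$

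In the last three rules, $i$ and $j$ must not be free in $t$.

Rule (fix) is induction on sizes. The same term $\mathsf{out}\,(\mathsf{fix}\,t)$ has type $A\{s\}$ for every $s$, because $s<s+1$. Rules (match) and (box) correspond to a pattern and a copattern. Their code $t$ is checked for a generic bound $i$, and the data that depend on the actual bound are kept in $u$ until the clause fires. Note also that the body of a bounded quantifier must be a type for every $j$, not only for $j<s$.

## 3 Properties of subtyping

For a limit ordinal $\Omega$, sizes can be evaluated in $[0,\Omega]$ by reading $\infty$ as $\Omega$ and putting $\Omega+1=\Omega$.

**Lemma 1 (Constraints).** The relation $\Gamma\models c$ is decidable. If it holds, then every assignment in $[0,\Omega]$ that satisfies the constraints of $\Gamma$ satisfies $c$.

**Proof.** Let $K$ bound the number of successors in these constraints. Each constraint is a Boolean combination of inequalities $v+k\le v'+l$, with $k,l\le K$ and $v,v'$ variables or $\infty$. Given an assignment in $[0,\Omega]$, list its values below $\Omega$ in increasing order. Send the first to $0$, keep the gaps of length at most $K$, replace the other gaps by $K+1$, and send $\Omega$ to $\infty$. This preserves the truth value of all these inequalities. So any counterexample, whether in $[0,\Omega]$ or in $\mathbb N\cup\{\infty\}$, yields one in a computable finite subset of $\mathbb N\cup\{\infty\}$. ∎

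**Lemma 2 (Subtyping).**

1. Subtyping is invariant under conversion, and stable under substitutions that validate the constraints.
2. If two type formers are related by $\le$, then they have the same head. They are convertible or match a line of Figure 2, up to conversion of $I,F,a$. The conditions of the line for that head, if there is one, hold in both cases.
3. Subtyping is transitive.
4. If $T\le T'$, $T\rhd\mathsf Qj{<}s.C$ and $T'\rhd\mathsf Q'j{<}s'.C'$, then $\mathsf Q=\mathsf Q'$ and $C\le C'$. Moreover, $s\le s'$ if $\mathsf Q=\exists$, and $s'\le s$ if $\mathsf Q=\forall$.
5. Subtyping is decidable on $SN$.

**Proof.** Item 1 is an induction on derivations; conversion does not change their height. By confluence, convertible type formers have the same head, the same size and convertible components. This gives 2, and 4 follows.

For 3, we use induction on the sum of the heights. If one derivation is a conversion, apply 1. Otherwise both use the same line of Figure 2, and the induction hypothesis applies to the components. For 5, compute the normal forms and compare them recursively, using 2 and Lemma 1. ∎

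## 4 Properties of typing

**Lemma 3.**

1. Typing is preserved by weakening, by substituting $u:D$ for a variable $x:D$, by deleting a constraint entailed by the preceding ones, and by replacing a declared type with a convertible type.
2. (Generation) If $t:A$, then the rule for the head of $t$ derives $t:A_0$ for some $A_0\le A$, by a subderivation of the given derivation.
3. (Type correctness) If $t:A$, then $A$ is a type.

**Proof.** Item 1 is proved by the usual inductions on derivations, using Lemma 2(1). Item 2 follows from transitivity. Item 3 is an induction using 1 and 2. In the case (out) with $T=\nu^s(I,F,a)$, generation gives the premises of (fam), from which $F\,M^{s'}a$ is a type. ∎

**Theorem 4 (Subject reduction).** If $\Gamma\vdash t:A$ and $t\to t'$, then $\Gamma\vdash t':A$.

**Proof.** By induction on the derivation. For a reduction in a subterm, apply the induction hypothesis to its premise. The other premises and the conclusion change only up to conversion, and are recovered by Lemma 3 and (sub). The conditions on free variables are preserved.

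For a reduction at the root, apply generation to the introduction in the redex. By type correctness and (sub), it suffices to give the contractum a subtype of the required type.

- **β.** We have $\Pi^{\epsilon'}x{:}D'.B'\le\Pi^\epsilon x{:}D.B$, so $\epsilon=\epsilon'$, $D\le D'$ and $B'\le B$. Substituting the argument $u:D$ gives the body the type $B'\{u\}\le B\{u\}$. If $\epsilon=0$, this substitution leaves the body unchanged, as does the reduction.
- **if, J, split.** The case of $\mathsf{if}$ is immediate. For $\mathsf J$, $Id(A',a',a')\le Id(A,a,b)$ gives $a\equiv b$. For $\mathsf{split}$, Lemma 2(2) gives $a:A$ and $b:B\{a\}$.
- **match.** By Lemma 2(4), $v:C\{i\mapsto s,x\mapsto u,j\mapsto s'\}$ for some $s'<s$. Substitute $s,s'$ for $i,j$ in the premise for $t$, and delete the constraint $s'<s$. The term $t$ is unchanged, so $t\,u\,v:P\{s,u,\mathsf{in}\,v\}$.
- **out box.** Suppose that the box is introduced with bound $s$ and observed at $s'$. By Lemma 2(4), $s'<s$. The same substitution gives $t\,u$ the type $C\{i\mapsto s,x\mapsto u,j\mapsto s'\}$, which is a subtype of the required type by the same lemma.
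- **out fix.** Suppose that the observation is at $s'$. Then $t:(\forall j{<}s'.A)\Rightarrow A\{s'\}$ by substitution, and $\mathsf{fix}\,t:\forall j{<}s'.A$ by (fix). So $t\,(\mathsf{fix}\,t):A\{s'\}$, and we conclude by Lemma 2(4). ∎

## 5 Examples and paradoxes

Projections $\pi_1,\pi_2$ are defined with $\mathsf{split}$. Sums are defined with $\Sigma$ and $Bool$. The empty type is $\bot=Id(Bool,\mathsf{tt},\mathsf{ff})$.

**Example 1 (Recursive clauses).** Let $A(i)=\Pi x{:}D.\Pi y{:}T.P$ with $T\rhd\exists j{<}i.C$. Let $e$ be a term in which $i,j$ are not free, such that
$$j<i,~f:\forall k{<}i.A(k),~x:D,~z:C~\vdash~e:P\{y\mapsto\mathsf{in}\,z\}.$$
Then
$$g=\mathsf{out}\,\mathsf{fix}\,\big(\lambda f\,x\,y.\,\mathsf{match}(y,~\lambda w.\mathsf{split}(w,\lambda f\,x\,z.e),~\langle f,x\rangle)\big)$$
has type $A(s)$ for every $s$. The term $g\,x\,(\mathsf{in}\,z)$ is convertible to $e$ with $\mathsf{out}\,f$ standing for $g$. Corecursive clauses are obtained in the same way with $\mathsf{box}$.

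For instance, let $Nat^s=\mu^s(Bool,\lambda X\,y.\Sigma b{:}Bool.\mathsf{if}(b,Bool,X\,y),\mathsf{tt})$, with $0=\mathsf{in}\langle\mathsf{tt},\mathsf{tt}\rangle$ and $S\,x=\mathsf{in}\langle\mathsf{ff},x\rangle$. In the clause for $div$, we have $x:Nat^j$ with $j<i$. Hence $minus~x~y:Nat^j$, the recursive call is allowed, and the right-hand side has type $Nat^i$.

**Example 2 (W-types).** Let $W^s=\mu^s(Bool,\lambda X\,y.\Sigma a{:}A.\,B\,a\Rightarrow X\,y,\mathsf{tt})$. Since $\infty<\infty$, we have $\mathsf{in}\langle a,h\rangle:W^\infty$ whenever $h:B\,a\Rightarrow W^\infty$. Given $P:W^\infty\Rightarrow U_m$ and an induction step $d$, apply Example 1 to $\Pi y{:}W^i.P\,y$ with
$$e=\mathsf{split}\big(z,\lambda a\,h.\,d\,a\,h\,(\lambda b.\,\mathsf{out}\,f\,(h\,b))\big).$$
At $\infty$, this gives the dependent eliminator of the W-type, into any universe, and its computation rule holds by conversion. Brouwer's ordinals are a special case.

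**Example 3 (Streams).** Let $Str^s=\nu^s(Bool,\lambda X\,y.\Sigma n{:}Nat^\infty.X\,y,\mathsf{tt})$. Pointwise addition $add$ has type $Str^i\Rightarrow Str^i\Rightarrow Str^i$. The Fibonacci stream
$$\mathsf{out}\,\mathsf{fix}\,\big(\lambda f.\,\mathsf{box}(\lambda f.\langle0,\mathsf{box}(\lambda g.\langle1,add~g~(\pi_2(\mathsf{out}\,g))\rangle,\mathsf{out}\,f)\rangle,f)\big)$$
has type $Str^\infty$, although its recursive calls occur under $add$ and under an observation.

**Example 4 (The form of the rule for box).** Suppose that we could form $\mathsf{box}\,t$ from any $t:C$ typed under the hypothesis $j<s$. Then $w=\mathsf{out}\,\mathsf{fix}(\lambda f.\mathsf{box}(\mathsf{out}\,f))$ would have type $\nu^\infty(Bool,\lambda X\,y.X\,y,\mathsf{tt})$, and $w\to^+\mathsf{box}\,w$. This is why (box) separates the code from its data.

We now show that the restrictions on sizes and indices cannot simply be dropped.

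**Theorem 5 (Paradoxes).** Each of the following extensions gives a closed term of type $\bot$.

1. Allowing $I=Size$ in (fam).
2. Allowing $I:U_1$ in (fam) when $n=0$.
3. Closing $U_0$ under erased products over arbitrary types, and putting in $U_0$ the accessibility predicate $\mu^s(I,\lambda X\,Y.\Pi^0Y'{:}I.\,R\,Y'\,Y\Rightarrow X\,Y',a)$ of every relation $R:I\Rightarrow I\Rightarrow U_0$, for every type $I$.
4. Allowing identity types on $Size$.

**Proof.** For 1–3, we construct types $A(k,l)\rhd\exists j{<}k.C$, with $k$ not free in $C$, and closed terms $\varphi,\psi$ such that
$$\varphi:(\forall m{<}l.A(\infty,m))\Rightarrow C\{j\mapsto\infty\},\qquad\quad j<k\vdash\psi:C\{l\mapsto k\}\Rightarrow A(j,j).$$
This suffices. Indeed, $\mathsf{out}\,\mathsf{fix}(\lambda f.\mathsf{in}(\varphi\,f))$ has type $A(\infty,l)$ for every $l$, and
$$\mathsf{out}\,\mathsf{fix}\big(\lambda f\,y.\,\mathsf{match}(y,\lambda f\,z.\,\mathsf{out}\,f\,(\psi\,z),f)\big)$$
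has type $A(k,k)\Rightarrow\bot$ for every $k$. We then take $k=l=\infty$.

1. Let $A(k,l)=\mu^k(Size,\lambda X\,l.\forall m{<}l.X\,m,\,l)$. Then $C\equiv\forall m{<}l.A(j,m)$. Take $\varphi=\lambda f.f$ and $\psi=\lambda z.\mathsf{out}\,z$.

2. Let $I=(\Pi m{:}Size.U_0)\Rightarrow U_0$, and represent the size $l$ by $Y_l=\lambda G.\forall m{<}l.G\,m$, of type $I$. Let $A(k,l)=\mu^k(I,\lambda X\,Y.Y(\lambda m.X\,Y_m),Y_l)$. Again $C\equiv\forall m{<}l.A(j,m)$, and the same $\varphi,\psi$ work.

3. With the same $I$ and $Y_l$, let $R\,Y'\,Y=\Pi^0G{:}(I\Rightarrow U_0).\,Y(\lambda m.G\,Y_m)\Rightarrow G\,Y'$. Let $A(k,l)$ be its accessibility predicate at size $k$ and index $Y_l$. Take $\varphi=\lambda f\,\_\,r.\,r\bullet f$, where the erased argument is $G=M^\infty$. Take $\psi=\lambda z.\,z\bullet(\lambda\_\,h.\mathsf{out}\,h)$, where the erased argument is $Y'=Y_j$.

For 4, let $A(j)=Id(Size,\infty,j)\Rightarrow\bot$ and $t=\lambda f\,p.\,\mathsf J(p,\lambda g.\,\mathsf{out}\,g\;\mathsf{refl})\,f$, with the motive $(\forall j{<}x.A(j))\Rightarrow\bot$. Then $\mathsf{out}\,(\mathsf{fix}\,t)\;\mathsf{refl}:\bot$. ∎

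Items 1 and 4 adapt the known proofs of falsity in Agda [5]. We are not aware of earlier versions of 2 and 3. In 1–3, $\infty<\infty$ serves only to apply a constructor to arguments of size $\infty$ and to use a recursive definition at $\infty$. Forbidding its other uses would not remove these paradoxes.

## 6 Interpretation of types

From now on, $\Omega=\aleph_\omega$. Sizes may contain constants $\alpha\le\Omega$, with $\infty=\Omega$ and $\Omega+1=\Omega$, and closed subexpressions are evaluated as before. Reduction remains confluent. We write $\beta\prec\alpha$ if $\beta<\alpha$ or $\alpha=\Omega$. This is the meaning of a strict constraint.

A term is *neutral* if it is a variable, a redex, or $E[p]$ with $p$ neutral. If $p$ is neutral, the one-step reducts of $E[p]$ are obtained by reducing $E$ or $p$. A neutral normal form has a free term variable. A frame is in $SN$ if its terms are. For a partial equivalence relation (PER) $R$, let $|R|=\{t\mid t\,R\,t\}$.

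**Definition 6 (Candidates).** A *candidate* is a PER $R$ on terms such that:

- **(R1)** $|R|\subseteq SN$.
- **(R2)** $|R|$ is closed under reduction.
- **(R3)** A neutral term whose one-step reducts are all in $|R|$ is in $|R|$.
- **(R4)** Two elements of $|R|$ are related if they are convertible, or if both have neutral normal forms.

Every variable belongs to $|R|$, and every element of $|R|$ is related to its reducts.

**Lemma 7 (Expansion).** Let $t$ be a redex whose immediate subterms are in $SN$. If its contractum $t_0$ is in $|R|$, then $t\,R\,t_0$.

**Proof.** We prove $t\in|R|$ by induction on the reduction of the immediate subterms, using (R3). A reduct of $t$ is either $t_0$, or a redex whose contractum is a reduct of $t_0$ in zero or more steps. We conclude by (R4). ∎

Candidates are built from eliminations or from introductions.

An *observation set* $O$ is a set of triples $(E,E',R)$, with $E,E'$ frames in $SN$ and $R$ a candidate, which contains $(E',E,R)$ and $(E,E,R)$ whenever it contains $(E,E',R)$. Put
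$$O^\perp=\{(t,t')\in SN^2\mid E[t]\;R\;E'[t']\text{ for all }(E,E',R)\in O\}.$$

A *base* is a PER $Z$ on introductions in $SN$ that relates each element of $|Z|$ to its reducts. Consider the least set that contains $|Z|$ and satisfies (R3). Two elements of this set are related by $Z^+$ if their normal forms are both neutral or are related by $Z$.

**Lemma 8.** $O^\perp$ and $Z^+$ are candidates. The restriction of $Z^+$ to introductions is $Z$, and $Z^+$ is monotone in $Z$.

**Proof.** By induction, each element of the set defining $Z^+$ is in $SN$, has its reducts in this set, and has a normal form that is neutral or in $|Z|$. The claims about $Z^+$ follow.

The closure conditions on $O$ make $O^\perp$ a PER. Properties (R1), (R2) and (R4) follow from those of each $R$, since $E[t]$ has a neutral normal form whenever $t$ has one.

For (R3), let $t$ be neutral with its one-step reducts in $|O^\perp|$, and let $(E,E',R)\in O$. Induction on the reducts of $E$ gives $E[t]\in|R|$, and likewise $E'[t]\in|R|$. If $t\to t_1$, then $E[t]\;R\;E[t_1]\;R\;E'[t_1]\;R\;E'[t]$. Otherwise $E[t]$ and $E'[t]$ have neutral normal forms, and (R4) applies. ∎

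**Lemma 9 (Elimination).** Let $p\;Z^+\,p'$, let $R$ be a candidate, and let $E,E'$ be frames in $SN$. Assume that $E[c]\;R\;E'[c']$ whenever $c\,Z\,c'$ and $c\;Z^+\,p$. Then $E[p]\;R\;E'[p']$.

**Proof.** We show that $E_1[q]\in|R|$ whenever $q\;Z^+\,p$ and $E\to^*E_1$, by induction on the reduction of $q$ and $E_1$. If $q$ is an introduction, use the assumption and (R2). Otherwise $q$ is neutral, and we use (R3). The same holds for $E'$. By (R4), we may therefore replace $p,p'$ by their normal forms. These are related by $Z$, and the assumption applies, or they are neutral, and (R4) applies. ∎

For a set $\mathcal R$ of candidates, put
$$\forall\mathcal R=\{(\mathsf{out}[\,],\mathsf{out}[\,],R)\mid R\in\mathcal R\}^\perp,\qquad\exists\mathcal R=Z^+,$$
where $Z$ is the transitive closure of $\{(\mathsf{in}\,v,\mathsf{in}\,v')\mid v\,R\,v'\text{ for some }R\in\mathcal R\}$. Thus $\exists\mathcal R$ is monotone in $\mathcal R$, and $\forall\mathcal R$ is antitone.

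**Definition 10 (Interpretation).** By induction on $n$, we define an inductive relation $T\Downarrow_nR$ between terms and candidates. Put
$$\mathbf U_n=\{(A,A')\in SN^2\mid A\Downarrow_nR\text{ and }A'\Downarrow_nR\text{ for some }R\}.$$
By convention, the domain $Size$ is interpreted at every level by equality on the constants $\alpha\le\Omega$. We say that $B$ *has the family* $(R_u)$ *over* $S$ if $B\{u\}\Downarrow_nR_u$ for all $u\in|S|$, and $R_u=R_{u'}$ whenever $u\,S\,u'$.

We have $T\Downarrow_nR$ if $T$ is convertible to a term described in one of the following clauses, and $R$ is the value given there.

1. A neutral normal form. The value is $SN^2=\emptyset^\perp$.
2. $U_m$ with $m<n$. The value is $\mathbf U_m$.
3. $Bool$. The value is $\{(\mathsf{tt},\mathsf{tt}),(\mathsf{ff},\mathsf{ff})\}^+$.
4. $Id(A,a,b)$, where $A\Downarrow_nS$ and $a,b\in|S|$. The value is $\{(\mathsf{refl},\mathsf{refl})\}^+$ if $a\,S\,b$, and $\emptyset^+$ otherwise.
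5. $\Sigma x{:}A.B$, where $A\Downarrow_nS$ and $B$ has the family $(R_u)$ over $S$. The value is $\{(\langle a,b\rangle,\langle a',b'\rangle)\mid a\,S\,a',\ b\,R_a\,b'\}^+$.
6. $\Pi^\epsilon x{:}D.B$, where $D\Downarrow_nS$ and $B$ has the family $(R_u)$ over $S$. The value is $\{([\,]\,u^\epsilon,[\,]\,u'^\epsilon,R_u)\mid u\,S\,u'\}^\perp$.
7. $\mathsf Qj{<}\alpha.C$, where $C\{\beta\}\Downarrow_nR_\beta$ for every $\beta\le\Omega$. The value is $\mathsf Q\{R_\beta\mid\beta\prec\alpha\}$.
8. $\xi^\alpha(I,F,a)$, where $I\Downarrow_nS$, $a\in|S|$, and there is $\delta\le\alpha$ with the following properties.
   - For each $\beta<\delta$, the term $F\,M^\beta\,y$ has a family $Y_\beta$ over $S$, in the variable $y$.
   - Put $X_\beta(b)=\mathsf Q\{Y_\gamma(b)\mid\gamma<\beta\}$ for $\beta\le\delta$. The families $X_\beta$ with $\beta<\delta$ are pairwise distinct.
   - Either $\delta=\alpha$, or $X_\delta=X_\gamma$ for some $\gamma<\delta$.

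   The value is $X_\delta(a)$.

Clause 8 iterates $F$ up to $\alpha$, but stops at the first repetition. The sequence $(X_\beta)$ is increasing for $\mu$ and decreasing for $\nu$, whether or not $F$ is monotone.

**Lemma 11.** Each $\mathbf U_n$ is a candidate. If $T\Downarrow_nR$, then $T\Downarrow_{n+1}R$, and $T\Downarrow_mR'$ implies $R=R'$.

**Proof.** By induction on $n$, and then on the derivation. The values in the clauses are candidates by Lemma 8 and the induction hypothesis. Cumulativity is immediate.

By confluence, two derivations for $T$ use the same clause, with convertible components and the same size. The induction hypothesis identifies the interpretations of the components. By (R4), it does not matter which convertible representatives of $a,b$ are used. In clause 8, the two sequences $(X_\beta)$ agree up to $\min(\delta,\delta')$. If $\delta<\delta'$, then $\delta\ne\alpha$, so $X_\delta$ is a repetition, which the second derivation forbids. By symmetry, $\delta=\delta'$.

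Hence $\mathbf U_n$ is a PER. It is a candidate because $\Downarrow_n$ is invariant under conversion and gives all neutral normal forms the same value. ∎

We call $T$ *interpretable* if $T\Downarrow_nR$ for some $n,R$, and write $[\![T]\!]=R$. If a type former is interpretable, then the components interpreted in its clause are interpretable, and its value is the one given there.

**Lemma 12 (Correctness of subtyping).** Let $\Gamma\vdash A\le B$. Let $\sigma$ be a substitution that sends all size variables to constants and satisfies the constraints of $\Gamma$. If $A\sigma$ and $B\sigma$ are interpretable, then $[\![A\sigma]\!]\subseteq[\![B\sigma]\!]$.

**Proof.** By induction on the derivation, extending $\sigma$ under binders. Conversion preserves interpretations, and $\mathbf U_m\subseteq\mathbf U_n$ for $m\le n$. The cases $\Pi,\Sigma,\exists,\forall$ follow from clauses 5–7, Lemma 1 and the induction hypothesis. For $\xi^\alpha(I,F,a)$ and $\xi^{\alpha'}(I,F,a)$ with $\alpha\le\alpha'$, the argument of Lemma 11 gives $\delta\le\delta'$, and the sequence $(X_\beta)$ is monotone in the required direction. ∎

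## 7 Stabilization

For $\theta<\Omega$, write $t\approx_\theta t'$ if $t$ and $t'$ become equal when each constant $\alpha$ is replaced by $\min(\alpha,\theta)$. Write $t\simeq_\theta t'$ if $t\to^*u\approx_\theta u'$ and $t'\to^*u'$ for some $u,u'$. Both relations become finer as $\theta$ grows.

**Lemma 13.**

1. The relation $\approx_\theta$ is compatible with term formation and substitution. If $t\approx_\theta t'$ and $t\to u$, then $t'\to u'$ for some $u'\approx_\theta u$. In particular, $\approx_\theta$ preserves strong normalization, normality and neutrality.
2. The relation $\simeq_\theta$ is an equivalence. It contains $\equiv$ and $\approx_\theta$, and is compatible with term formation and substitution.
3. If $T$ is a type former and $T\simeq_\theta T'$, then $T'$ reduces to a type former with the same head, each of whose components is $\approx_\theta$-related to a reduct of the corresponding component of $T$.

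**Proof.** Successor and maximum respect $\approx_\theta$ on constants, and no reduction rule inspects a size. This gives 1. Transitivity in 2 follows from confluence and 1. The rest follows from the definitions. ∎

**Definition 14 (Saturation and thresholds).** A PER $R$ is *$n$-saturated* if $t\in|R|$ and $t\approx_{\aleph_n}t'$ imply $t\,R\,t'$. If $T\Downarrow_nR$, an *$n$-threshold* of $T$ is an ordinal $\theta<\aleph_{n+1}$ such that $T'\Downarrow_nR$ for every $T'\simeq_\theta T$.

Saturation concerns the elements of a type, and thresholds concern the type itself. Any larger ordinal below $\aleph_{n+1}$ is again a threshold. Note that, for $\theta<\aleph_{n+1}$, there are at most $\aleph_n$ terms whose constants are all below $\theta$ or equal to $\Omega$.

A product may have $\aleph_\omega$ instances, so we cannot just take the supremum of their thresholds. The next lemma deals with this.

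**Lemma 15 (Common threshold).** Let $V$ be a set of terms, or of size constants, closed under $\approx_{\aleph_n}$. If each $B\{u\}$ with $u\in V$ has an $n$-threshold, then they have a common $n$-threshold.

**Proof.** Put $\theta_0=\aleph_n$. Given $\theta_k<\aleph_{n+1}$, at most $\aleph_n$ elements $u$ of $V$ have all their constants below $\theta_k$ or equal to $\Omega$. Since $\aleph_{n+1}$ is regular, there is $\theta_{k+1}\in[\theta_k,\aleph_{n+1})$ that is a threshold of $B\{u\}$ for all these $u$. Let $\theta=\sup_k\theta_k<\aleph_{n+1}$.

For $u\in V$, obtain $u^*$ by replacing every constant $\ge\theta$ by $\Omega$. Then $u^*\approx_\theta u$, so $u^*\in V$. The finitely many constants of $u^*$ other than $\Omega$ are below some $\theta_k$. Hence $\theta$ is a threshold of $B\{u^*\}$. Since $B\{u\}\simeq_\theta B\{u^*\}$, it is also a threshold of $B\{u\}$. ∎

**Lemma 16 (Chains).** Let $S$ be $n$-saturated. Let $(X_\beta)_{\beta<\delta}$ be an increasing or decreasing sequence of pairwise distinct families of $n$-saturated PERs, indexed by $|S|$ and constant on the classes of $S$. Then $\delta<\aleph_{n+1}$.

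**Proof.** By saturation, $X_\beta$ is determined by the triples $(b,t,t')$ such that $t\;X_\beta(b)\;t'$ and all constants in $b,t,t'$ are at most $\aleph_n$. There are only $\aleph_n$ possible triples. Each successor step adds or removes one, and different steps concern different triples. ∎

**Theorem 17 (Stabilization).** If $T\Downarrow_nR$, then $R$ is $n$-saturated and $T$ has an $n$-threshold.

**Proof.** By induction on $n$, and then on the derivation.

*Saturation.* Suppose that all candidates in $O$ are $n$-saturated, and let $t\in|O^\perp|$ and $t\approx_{\aleph_n}t'$. Then $t'\in SN$, and $E[t]\;R'\;E'[t]\;R'\;E'[t']$ for each $(E,E',R')\in O$. So $O^\perp$ is $n$-saturated. If $Z$ is $n$-saturated, then so is $Z^+$, by induction on the definition of $|Z^+|$ and Lemma 13(1). The bases in Definition 10 are $n$-saturated when their components are.

This leaves $\mathbf U_m$ with $m<n$. By induction hypothesis, each $A\in|\mathbf U_m|$ has an $m$-threshold $\theta<\aleph_{m+1}\le\aleph_n$. So $A\approx_{\aleph_n}A'$ implies $A\simeq_\theta A'$ and $A'\in SN$, and hence $A\;\mathbf U_m\,A'$.

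*Threshold.* In each clause we choose $\theta$ and consider $T'\simeq_\theta T$. By Lemma 13, $T'$ reduces to a term of the form described in the same clause. We mark its components with primes.

- **Clauses 1–3.** Any $\theta<\aleph_{n+1}$ works.

- **Clause 4.** Take a threshold $\theta\ge\aleph_n$ of $A$. Then $A'\Downarrow_nS$. By saturation of $S$, $a\,S\,a'$ and $b\,S\,b'$, so the value is unchanged.

- **Clauses 5 and 6.** The set $|S|$ is closed under $\approx_{\aleph_n}$, by saturation or because it consists of all constants. By Lemma 15, we can take a common threshold $\theta$ of all the $B\{u\}$ and of the domain, if it is not $Size$. Then the primed domain is interpreted by $S$. Also $B'\{u\}\simeq_\theta B\{u\}$, so $B'$ has the same family.

- **Clause 7.** By Lemma 15, the $C\{\beta\}$ with $\beta\le\Omega$ have a common threshold $\theta_0$. In particular, $R_\beta=R_{\theta_0}$ for $\beta\ge\theta_0$. Take $\theta=\theta_0+1$. Then $C'\{\beta\}\Downarrow_nR_\beta$ for all $\beta$. Either $\alpha'=\alpha$, or both bounds exceed $\theta_0$. In the second case, both select the set $\{R_\beta\mid\beta\le\theta_0\}$.

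- **Clause 8.** The PERs $S$ and $X_\beta(b)$ are $n$-saturated, so $\delta<\aleph_{n+1}$ by Lemma 16. For each $\beta<\delta$, Lemma 15 gives a common threshold of the $F\,M^\beta\,b$ with $b\in|S|$. Take $\theta<\aleph_{n+1}$ above all these thresholds, above one for $I$, and above $\delta$ and $\aleph_n$.

  Then $I'\Downarrow_nS$ and $a\,S\,a'$. For $\beta<\delta$, we have $F'\,M'^\beta\,b\simeq_\theta F\,M^\beta\,b$. So the families $Y_\beta$ and $X_\beta$ are unchanged. If $\alpha'=\alpha$, clause 8 applies to $T'$ with the same $\delta$. Otherwise $\alpha,\alpha'\ge\theta>\delta$. Then $X_\delta$ is a repetition, and clause 8 again applies with the same $\delta$. ∎

We can now show that stopping at the first repetition is harmless when $F$ is well typed.

**Lemma 18 (Unfolding).** Let $I\;\mathbf U_n\,I'$, $S=[\![I]\!]$ and $a\,S\,a'$. Let $F,F'$ be related by $[\![(I\Rightarrow U_n)\Rightarrow I\Rightarrow U_n]\!]$. Then, for all $\alpha\le\Omega$, $\xi^\alpha(I,F,a)\;\mathbf U_n\;\xi^\alpha(I',F',a')$ and
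$$[\![\xi^\alpha(I,F,a)]\!]=\mathsf Q\{[\![F\,M^\beta\,a]\!]\mid\beta\prec\alpha\}.$$

**Proof.** By induction on $\beta\le\Omega$, we define $X_\beta(b)=\mathsf Q\{Y_\gamma(b)\mid\gamma<\beta\}$, then prove
$$(*)\qquad \xi^\beta(I,F,b)\Downarrow_nX_\beta(b)\quad\text{and}\quad\xi^\beta(I',F',b)\Downarrow_nX_\beta(b)\qquad(b\in|S|),$$
and then define $Y_\beta(b)=[\![F\,M^\beta\,b]\!]$.

By Lemma 7, $(*)$ implies that $M^\beta$ and $M'^\beta$ are related by $[\![I\Rightarrow U_n]\!]$. So $Y_\beta$ is defined at level $n$, is constant on the classes of $S$, and is also the family of $F'\,M'^\beta\,y$. In the same way, $X_\beta=X_\gamma$ implies that $M^\beta$ and $M^\gamma$ are related, and hence that $Y_\beta=Y_\gamma$.

We prove $(*)$. If the $X_\gamma$ with $\gamma<\beta$ are pairwise distinct, clause 8 applies with $\delta=\beta$. Otherwise, let $\delta<\beta$ be least such that $X_\delta=X_\gamma$ for some $\gamma<\delta$. Clause 8 gives the value $X_\delta(b)$. An induction from $\delta$ to $\beta$ shows that each later $X$ equals $X_\gamma$, and so each later $Y$ equals $Y_\gamma$. Hence $X_\beta=X_\delta$.

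This proves the lemma for $\alpha<\Omega$. By Theorem 17 and Lemma 16, a repetition occurs below $\aleph_{n+1}$. So $Y_\Omega=Y_\gamma$ for some $\gamma<\Omega$, and the formula also holds for $\alpha=\Omega$. ∎

## 8 Termination proof

Let $\sigma,\sigma'$ be substitutions that send size variables to constants. We write $\sigma\sim_\Gamma\sigma'$ if $\sigma$ satisfies the constraints of $\Gamma$ and, for each $x:D$ in $\Gamma$, $D\sigma$ is interpretable and $x\sigma\;[\![D\sigma]\!]\;x\sigma'$. In this case $\sigma$ and $\sigma'$ agree on the declared size variables, and $\sigma\sim_\Gamma\sigma$.

**Theorem 19 (Correctness of typing).** If $\Gamma\vdash t:A$ and $\sigma\sim_\Gamma\sigma'$, then $A\sigma$ is interpretable and $t\sigma\;[\![A\sigma]\!]\;t\sigma'$.

**Proof.** By induction on the height of the derivation. We use two consequences of the induction hypothesis.

(a) If a premise says that $P$ is a type, then related substitutions for its environment give $P$ the same interpretation.

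(b) If a premise says that $T$ is a type, and $T\rhd\mathsf Qj{<}s.C$, then
$$[\![T\sigma]\!]=\mathsf Q\{[\![C\sigma\{\beta\}]\!]\mid\beta\prec s\sigma\}.$$
For a bounded quantifier, this is clause 7. For a family, it is Lemma 18, since the premises of (fam) have smaller derivations by generation.

The body of a binder is shown to be in $SN$ by instantiating the bound variable with a variable or with $\Omega$. Likewise, in (match), (box) and (fix), the terms $t\sigma$ and $t\sigma'$ are in $SN$: take $i=j=\Omega$, which satisfies $j<i$.

**Variables, constants and (sub).** These follow from the definitions and Lemma 12.

**Formation rules.** The induction hypothesis gives the conditions of the corresponding clause of Definition 10, with the same value for $\sigma$ and $\sigma'$. For $\Pi$ and $\Sigma$, it gives $[\![B\sigma\{u\}]\!]=[\![B\sigma'\{u'\}]\!]$ whenever $u\;[\![D\sigma]\!]\;u'$. So the two families are equal and constant on classes. For (fam), use Lemma 18.

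**(abs), (app).** Let $u\;[\![D\sigma]\!]\;u'$. The induction hypothesis relates $t\sigma\{u\}$ and $t\sigma'\{u'\}$ in $[\![B\sigma\{u\}]\!]$. These are the contracta of $(\lambda^\epsilon x.t)\sigma\;u^\epsilon$ and $(\lambda^\epsilon x.t)\sigma'\;u'^\epsilon$, so Lemma 7 proves (abs). Rule (app) is clause 6.

**(refl), (pair), (in), (out).** The first two follow from clauses 4 and 5. The other two follow from (b), since $s'\sigma\prec s\sigma$ by Lemma 1.

**(if), (split), (J).** Let $R$ be the interpretation of the type in the conclusion. It exists by the premise on $P$. We apply Lemma 9 to $p\sigma$ and $p\sigma'$. Let $c,c'$ be related introductions in the class of $p\sigma$. By (a), the motive at $c$ has the interpretation $R$. For (J), this uses the fact that $c=\mathsf{refl}$ implies $a\sigma\;[\![A\sigma]\!]\;b\sigma$. The premise for the selected branch therefore relates the two contracta in $R$, and Lemma 7 relates the redexes.

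**(match).** Put $\alpha=s\sigma$ and $R=[\![P\sigma\{\alpha,u\sigma,p\sigma\}]\!]$. We again apply Lemma 9, using (b). Suppose that $\mathsf{in}\,v$ is in the class of $p\sigma$, and that $v,v'$ are related by $[\![C\sigma\{i\mapsto\alpha,x\mapsto u\sigma,j\mapsto\beta\}]\!]$ for some $\beta\prec\alpha$. The premise for $t$, at $i=\alpha$ and $j=\beta$, gives with (a)
$$t\sigma\;u\sigma\;v~~R~~t\sigma'\;u\sigma'\;v'.$$
Lemma 7 then relates the two $\mathsf{match}$ redexes. The same holds with $\sigma$ in place of $\sigma'$. The terms $t\sigma$ and $t\sigma'$ do not depend on $\beta$, so these instances can be chained. This covers the transitive closure in the definition of $\exists\mathcal R$.

**(box).** Put $\alpha=s\sigma$. For each $\beta\prec\alpha$, the premise for $t$ relates $t\sigma\;u\sigma$ and $t\sigma'\;u\sigma'$ in $[\![C\sigma\{i\mapsto\alpha,x\mapsto u\sigma,j\mapsto\beta\}]\!]$. We conclude by Lemma 7 and (b).

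**(fix).** By the first premise, $R_\alpha=[\![\forall j{<}\alpha.A\sigma]\!]$ is defined for all $\alpha\le\Omega$. Put $f=\mathsf{fix}\,t\sigma$ and $f'=\mathsf{fix}\,t\sigma'$. These terms are in $SN$ and do not depend on $\alpha$.

We first prove $f\;R_\alpha\,f'$ for $\alpha<\Omega$, by induction on $\alpha$. Let $\beta\prec\alpha$, that is, $\beta<\alpha$. Then $f\;R_\beta\,f'$. The second premise at $i=\beta$ relates $t\sigma\,f$ and $t\sigma'\,f'$ in $[\![A\sigma\{\beta\}]\!]$. By Lemma 7, the same holds for $\mathsf{out}\,f$ and $\mathsf{out}\,f'$.

Finally, by Theorem 17, the type $\forall j{<}\Omega.A\sigma$ has a threshold $\theta<\Omega$. It is $\approx_\theta$-related to $\forall j{<}\theta.A\sigma$. So $R_\Omega=R_\theta$, and $f\;R_\Omega\,f'$. ∎

Our terms do not contain their erased arguments or their motives. By a *fully annotated term* we mean a finite tree of typing judgements, each labelled by a rule and its parameters, with no evidence for conversion, subtyping or size constraints.

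**Theorem 20 (Main theorem).**

1. Every well-typed term is strongly normalizing, in every environment.
2. If $\Gamma$ declares no term variable, then every term of type $Bool$ in $\Gamma$ reduces to $\mathsf{tt}$ or $\mathsf{ff}$, and no term has type $\bot$ in $\Gamma$.
3. Conversion and subtyping are decidable on well-typed terms, and it is decidable whether a fully annotated term is correct.

**Proof.** Let $\sigma$ fix the term variables and send the size variables to $\Omega$. It satisfies every constraint. By induction on $\Gamma$, using Theorem 19, we have $\sigma\sim_\Gamma\sigma$. So $\Gamma\vdash t:A$ implies $t\sigma\in|[\![A\sigma]\!]|\subseteq SN$. The substitution $\sigma$ neither destroys nor creates redexes, which gives 1.

In 2, the normal form of $t\sigma$ has no free term variable, so it is not neutral. It therefore belongs to the domain of the base that defines $[\![A\sigma]\!]$. This domain is $\{\mathsf{tt},\mathsf{ff}\}$ for $Bool$, and is empty for $\bot$.

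The first part of 3 follows from 1, confluence and Lemma 2(5). A fully annotated term is checked from its leaves. At an instance of (sub), both types are well typed, by the premises already checked and Lemma 3(3). So the side condition is decidable. All other conditions are syntactic or are decided by Lemma 1. ∎

## 9 Conclusion

A largest size can coexist with dependent types, universes, bounded size quantification and infinitely branching inductive and coinductive types, and it can even be smaller than itself. In the model, what makes this sound is that no type distinguishes sufficiently large sizes. The paradoxes of Theorem 5 all break this property by making it possible to compare sizes. The third one shows that inductive predicates in an impredicative universe already suffice for this.

Our result concerns a core calculus and not Agda as implemented. We have not treated $\eta$-conversion, user-defined rewrite rules as in [9], or the inference of annotations. Two restrictions may be stronger than necessary. The body of a bounded quantifier is formed without its bound, and large indices are excluded even for strictly positive families in a predicative universe. We leave open whether they can be relaxed.
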